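\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[left=2cm,right=2cm,bottom=3cm,top=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{claim}{Claim}[thm]
\newtheorem{prob}[thm]{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\XX}{\mathbb X}
\newcommand{\Sy}{\mathcal S}
\newcommand{\U}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}

\begin{document}

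\title{Rigid Banach spaces with transitive ultrapowers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use Fra\"iss\'e limits of finite-dimensional multi-seminormed spaces to construct a separable Banach space which has only trivial isometries, although all of its countably incomplete ultrapowers are transitive. This answers a question of Cabello S\'anchez, Ferenczi and Randrianantoanina. More generally, for every closed subgroup $G$ of $S_\infty$ we obtain a separable space with transitive ultrapowers whose isometry group is the product of $G$ with the group of unimodular scalars. All these spaces are almost isometric to a single almost transitive space. In particular, almost transitivity is preserved neither by almost isometry nor by elementary equivalence.
\end{abstract}

\maketitle

\section{Introduction}

The transitivity properties of Banach spaces have been studied since Mazur asked whether a separable space whose isometry group acts transitively on the unit sphere must be a Hilbert space \cite{Banach}. A space with such an action is called \emph{transitive}, and it is called \emph{almost transitive} when the orbits are merely dense in the sphere. Examples of the second kind are plentiful. They include $L_p[0,1]$ for finite $p$ and the Gurarij space \cite{Gurarij,Lusky}, and Lusky \cite{Lusky2} showed that every separable space is $1$-complemented in a separable almost transitive one. The two notions are linked by ultrapowers: if $X$ is almost transitive and $\U$ is a countably incomplete ultrafilter, then $X_\U$ is transitive. The same conclusion holds if $X$ is only \emph{asymptotically transitive} in the sense of Talponen \cite{Talponen}, that is, if any unit vector can be sent to any other by isomorphisms of $X$ which are arbitrarily close to being isometric. We refer to the survey \cite{CFR} for these facts and their history.

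It is natural to ask whether anything can be said in the opposite direction. Cabello S\'anchez, Ferenczi and Randrianantoanina \cite[Section 1.8]{CFR} single out, as perhaps the most interesting question on the transitivity of ultraproducts, whether the transitivity of $X_\U$ has any consequence for the isometry group $\Iso(X)$. They ask whether $X$ must be almost transitive, and they point out that it is not even known whether $X$ can be \emph{rigid}, meaning that its only isometries are the unimodular multiples of the identity. Rigidity by itself is easy to come by. Bellenot \cite{Bellenot} and Jarosz \cite{Jarosz} showed that it can always be achieved by renorming, and Ferenczi and Galego \cite{FG} and Ferenczi and Rosendal \cite{FR} used renormings to realize countable groups and closed subgroups of $S_\infty$ as isometry groups. These constructions single out certain points of the sphere, and they give no transitivity in the ultrapower. On the other side, recent work on the homogeneity of Banach spaces \cite{CRD,RF,FLMT} has concentrated on Fra\"iss\'e spaces and their relatives, which are determined up to isometry by their finite-dimensional structure. As far as we know, the question has remained open.

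In this paper we answer it. We construct, over the real or the complex field, a separable rigid Banach space which is asymptotically transitive, so that all its countably incomplete ultrapowers are transitive. In fact, writing $\T$ for the group of unimodular scalars, we find a separable almost transitive space $\XX$ with the following property: \emph{for every closed subgroup $G$ of $S_\infty$ there is a Banach space $X$ which is almost isometric to $\XX$ and for which $\Iso(X)$ is topologically isomorphic to $\T\times G$} (Theorem \ref{main}). Our spaces are not transitive themselves, and Mazur's problem is left untouched.

The method comes from the Fra\"iss\'e theory of Fr\'echet spaces of Kawach and L\'opez-Abad \cite{KL}. They view a space with a sequence of seminorms through its \emph{layers}, the quotients by the kernels of the individual seminorms. They allow a different class of normed spaces for each layer, amalgamate by forming the product of the layers, and pass to a limit along which the number of seminorms grows \cite[Proposition 2.6 and Theorem 3.3]{KL}. We carry out a construction of this kind with three-dimensional layers, and we then forget the seminorms and keep only their supremum. The layers are chosen from a continuous family of pairwise non-isometric spaces. An approximate isometry cannot tell nearby layers apart, and so it can permute them freely. An exact isometry has to respect the isometry type of each layer, and this is what makes it possible to prescribe the isometry group. The Ramsey-theoretic part of \cite{KL} is not needed.

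Three further ingredients are classical. The way in which a new layer is attached to the previous ones is a vector-valued version of the representing matrices of Lazar and Lindenstrauss \cite{LL}. The back-and-forth argument with controlled distortion goes back to Gurarij \cite{Gurarij}. Finally, recovering the layers from the $\ell_1$-summands of the dual is the usual strategy for theorems of Banach--Stone type \cite{Behrends}. We give full proofs of everything that we need from these sources.

The paper has four more sections. Section 2 introduces systems of layers and their limits, and shows that generic systems exist. In Section 3 we prove an extension property for generic systems and deduce that their limits have transitive ultrapowers. In Section 4 we show that the norm of a limit remembers the seminorms, and we compute the isometry groups. Section 5 contains some open problems.

\section{Limits of finite-dimensional multi-seminormed spaces}

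The scalar field $\F$ is either $\R$ or $\C$. A vector or a functional is \emph{rational} if its coordinates belong to $\Q$ in the real case and to $\Q(i)$ in the complex case. An \emph{isometry} is always linear and surjective, and $\Iso(X)$ carries the topology of pointwise convergence, which is Polish when $X$ is separable. An \emph{$\eps$-isomorphism} is a linear bijection $u$ with $\|u\|,\|u^{-1}\|\le e^\eps$. Two spaces are \emph{almost isometric} if there is an $\eps$-isomorphism between them for every $\eps>0$. A space $X$ is \emph{asymptotically transitive} if for all unit vectors $z,z'$ and all $\eps>0$ some $\eps$-isomorphism of $X$ maps $z$ to $z'$. We write $S_\infty$ for the group of permutations of $\omega=\{0,1,\dots\}$ with its usual Polish topology.

We begin by fixing the layers. For $t\in[3,4]$ let $Y_t$ be $\F^3$ with the norm $|\cdot|_t$ of $\ell^3_{t/(t-1)}$, so that $Y_t^*=\ell_t^3$ is strictly convex. H\"older's inequality gives
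\begin{equation}\label{close}
e^{-|s-t|}\,|y|_t\le |y|_s\le e^{|s-t|}\,|y|_t\qquad (y\in\F^3,\ s,t\in[3,4]).
\end{equation}
Recall that a seminorm satisfies \emph{Hlawka's inequality} if
\[
\|a+b\|+\|b+c\|+\|c+a\|\le\|a\|+\|b\|+\|c\|+\|a+b+c\|
\]
for all $a,b,c$. It is classical that every inner product space satisfies it, and in particular $\F$ does. The inequality clearly passes to sums and to pointwise limits of seminorms.

\begin{lem}\label{layers}
The spaces $Y_t^*$, $t\in[3,4]$, are pairwise non-isometric, and none of them satisfies Hlawka's inequality.
\end{lem}

\begin{proof}
For unit vectors $a,b\in\ell_t^3$, Clarkson's inequality gives $\|a+b\|^t+\|a-b\|^t\le 2^t$. Hence $\min\{\|a+b\|,\|a-b\|\}\le 2^{1-1/t}$, with equality for $a=2^{-1/t}(1,1,0)$ and $b=2^{-1/t}(1,-1,0)$. So $t$ is an isometric invariant. For $a=(1,1,-1)$, $b=(1,-1,1)$ and $c=(-1,1,1)$, the left side of Hlawka's inequality is $6$ and the right side is $4\cdot3^{1/t}\le4\cdot 3^{1/3}<6$.
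\end{proof}

Suppose that $V$ is a countable set and that each $v\in V$ has a \emph{label} $t_v\in[3,4]$. Write $Y_v=Y_{t_v}$. The product $\prod_{v\in V}Y_v$ is a multi-seminormed space with the seminorms $\|x\|_v=|x_v|_{t_v}$, and we put
\[
\|x\|=\sup_{v\in V}\|x\|_v\in[0,\infty].
\]
Let $\Phi$ be the space of functionals on the product of the form $f(x)=\sum_v f^v(x_v)$, where $f^v\in Y_v^*$ and the \emph{support} $\supp f=\{v:f^v\neq0\}$ is finite. We set $\|f\|=\sum_v\|f^v\|$, and we regard each $Y_v^*$ as a subspace of $\Phi$.

\begin{defi}
A \emph{system} is a family $\Sy=(t_v,\vp_v,y_v)_{v\in V}$, indexed by a countably infinite set, such that:
\begin{enumerate}[(1)]
\item $t_v\in[3,4]$, and $\vp_v\in\Phi$ and $y_v\in Y_v$ are rational and have norm strictly less than $1$.
\item There is an enumeration $(v_n)_{n<\omega}$ of $V$, called \emph{admissible}, such that $\supp\vp_{v_n}\subseteq\{v_0,\dots,v_{n-1}\}$ for every $n$.
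\end{enumerate}
For a finite set $A\subseteq V$ we define
\[
X_A=\Big\{x\in\prod_{v\in V}Y_v:\ x_v=\vp_v(x)\,y_v\text{ for every }v\notin A\Big\}.
\]
\end{defi}

Thus $X_A\subseteq X_B$ whenever $A\subseteq B$. The coordinates of an element of $X_A$ on $A$ can be prescribed arbitrarily, and the others are then determined by recursion along an admissible enumeration. Since $\vp_v$ and $y_v$ have norm at most $1$, the same recursion shows that
\begin{equation}\label{stage}
\|x\|=\max_{v\in A}\|x\|_v\qquad(x\in X_A).
\end{equation}
So $X_A$, with the seminorms indexed by $A$, is the product of the layers $Y_v$, $v\in A$, and its norm is that of their $\ell_\infty$-sum. Each inclusion $X_A\subseteq X_B$ preserves these seminorms and the norm.

\begin{defi}
The \emph{limit} $X(\Sy)$ of a system is the closure of $\bigcup_AX_A$ in the $\ell_\infty$-sum of the spaces $Y_v$, $v\in V$.
\end{defi}

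The limit is a separable Banach space. By \eqref{stage}, a functional $f\in\Phi$ supported in $A$ has norm $\|f\|$ on $X_A$, and so $\Phi$ is isometrically a subspace of $X(\Sy)^*$. This subspace separates points. We will use the following observation twice.

\begin{lem}\label{tail}
For every $x\in X(\Sy)$ and $\delta>0$, the inequality $|x_v-\vp_v(x)y_v|_{t_v}<\delta$ holds for all but finitely many $v$.
\end{lem}

\begin{proof}
The operators $x\mapsto x_v-\vp_v(x)y_v$ have norm at most $2$, and all but finitely many of them vanish on any given $X_A$.
\end{proof}

The next definition contains the two Fra\"iss\'e conditions that we need. They differ only in whether the label of a new layer is prescribed approximately or exactly.

\begin{defi}
Let $\Sy$ be a system. A \emph{request} is a triple $(t,f,y)$ where $t\in[3,4]$, and $f\in\Phi$ and $y\in Y_t$ are rational and have norm strictly less than $1$.
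\begin{enumerate}[(a)]
\item $\Sy$ is \emph{generic} if for every request $(t,f,y)$ and every $\delta>0$ there are infinitely many $v$ with $|t_v-t|<\delta$, $\vp_v=f$ and $y_v=y$.
\item $\Sy$ is \emph{saturated} if all its labels are rational and for every request $(t,f,y)$ with $t$ rational there are infinitely many $v$ with $(t_v,\vp_v,y_v)=(t,f,y)$.
\end{enumerate}
\end{defi}

By \eqref{close}, every saturated system is generic. We now bring in a group. If a group acts on $V$ and preserves the labels, then it acts on the product of the layers by $(hx)_{hv}=x_v$.

\begin{defi}
Let $G$ be a closed subgroup of $S_\infty$. A \emph{$G$-system} is a system whose index set $V$ contains $\omega$, together with an action of $G$ on $V$ extending the given action on $\omega$, such that:
\begin{enumerate}[(1)]
\item The stabilizer of each $v\in V$ is open in $G$.
\item $t_v=t_w$ if and only if $v$ and $w$ belong to the same orbit.
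\item $y_{hv}=y_v$ and $\vp_{hv}=\vp_v\circ h^{-1}$ for all $h\in G$ and $v\in V$.
\end{enumerate}
\end{defi}

\begin{prop}\label{exist}
There is a saturated system. For every closed subgroup $G$ of $S_\infty$ there is a generic $G$-system.
\end{prop}

\begin{proof}
We start with the second assertion. We construct countable sets $V_0\subseteq V_1\subseteq\cdots$, each carrying an action of $G$ and data which satisfy (1)--(3). Let $V_0=\omega$. Put $\vp_v=0$ and $y_v=0$ for $v\in V_0$, and give distinct labels to distinct orbits.

Suppose that $V_n$ has been defined. Consider the countable set of all $i=(t,f,y,k)$ where $k\geq1$ is an integer and $(t,f,y)$ is a request with $t$ rational and $\supp f\subseteq V_n$. For each such $i$ choose $s_i\in[3,4]$ with $|s_i-t|<1/k$ and $|y|_{s_i}<1$. Each choice is made from a set containing an interval, so we can take the $s_i$ distinct from one another and from all labels used so far. Let $V_{n+1}$ consist of $V_n$ together with the new points
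\[
v=(n,i,f\circ h^{-1}),\qquad i=(t,f,y,k),\ h\in G,
\]
and give such a point the data $(t_v,\vp_v,y_v)=(s_i,f\circ h^{-1},y)$. There are countably many new points, since $f\circ h^{-1}$ is determined by the restriction of $h$ to $\supp f$. The group $G$ acts on them through the last coordinate. The stabilizer of $v$ contains the pointwise stabilizer of $\supp \vp_v$, so it is open. Conditions (2) and (3) hold by construction.

Let $V=\bigcup_nV_n$. For $v\in V_{n+1}$ the finite set $\supp\vp_v$ lies in $V_n$. Hence only finitely many points are obtained from $v$ by repeatedly passing to supports, and $v$ is not one of them. Listing these points before $v$, in order of their levels, we obtain an admissible enumeration. Finally, any request can be approximated by requests with the same $f$ and $y$ and with rational $t$, and these are served at every sufficiently late stage and for every $k$. So the system is generic.

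For a saturated system, repeat the construction with the trivial group, taking the label $3$ on all of $V_0$ and $s_i=t$.
\end{proof}

\section{Fra\"iss\'e properties of generic systems}

The limit of a system does not change when finitely many of the pairs $(\vp_v,y_v)$ are altered. This explains why the back-and-forth construction below can start from any label-preserving bijection between finite sets, whatever the relations between the layers in these sets may be. Objects associated with a second system $\Sy'$ are marked with a prime.

\begin{prop}\label{extension}
Let $\Sy$ and $\Sy'$ be generic systems. Let $\sigma:A\to A'$ be a bijection between finite subsets of $V$ and $V'$ such that $t'_{\sigma v}=t_v$ for $v\in A$. Then for every $\eps>0$ there is an $\eps$-isomorphism $u:X(\Sy)\to X(\Sy')$ such that $u(X_A)=X'_{A'}$ and $(ux)_{\sigma v}=x_v$ for all $x\in X(\Sy)$ and $v\in A$. If both systems are saturated, then $u$ can be chosen to be an isometry.
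\end{prop}

\begin{proof}
Fix admissible enumerations of $V$ and $V'$, and numbers $0=\eta_0<\eta_1<\dots<\eps$. We extend $\sigma$ step by step to bijections $\sigma:A_n\to A_n'$ between finite sets, and we choose positive rationals $\la_v$ for $v\in A_n$. These define a linear bijection
\[
u_n:\prod_{v\in A_n}Y_v\to\prod_{w\in A_n'}Y'_w,\qquad (u_nx)_{\sigma v}=\la_vx_v.
\]
We require the following:
\begin{enumerate}[(i)]
\item $|\log\la_v|+|t_v-t'_{\sigma v}|\le\eta_n$ for every $v\in A_n$.
\item For every $v\in A_n\setminus A$, the functionals $\vp_v$ and $\vp'_{\sigma v}$ are supported in $A_n$ and $A_n'$ respectively, $\vp'_{\sigma v}\circ u_n=\la_v\vp_v$, and $y'_{\sigma v}=y_v$.
\end{enumerate}
Start with $A_0=A$, $A_0'=A'$ and $\la_v=1$ for $v\in A$.

Suppose that $n$ is even. Let $v$ be the first element of $V\setminus A_n$. Then $\supp\vp_v\subseteq A_n$, because the enumeration is admissible. Choose a positive rational $\la_v$ with $\eta_n\le-\log\la_v<\eta_{n+1}$, and put $f=\la_v\,\vp_v\circ u_n^{-1}$. By (i) and \eqref{close},
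\[
\|f\|\le\la_ve^{\eta_n}\|\vp_v\|<1.
\]
So $(t_v,f,y_v)$ is a request for $\Sy'$. By genericity there is $w\in V'\setminus A_n'$ with
\[
\vp'_w=f,\qquad y'_w=y_v,\qquad |t_v-t'_w|<\eta_{n+1}-|\log\la_v|.
\]
Setting $\sigma v=w$ preserves (i) and (ii). The two conditions are unchanged if we interchange the systems and replace $\sigma$ and $\la_v$ by their inverses. For odd $n$ we can therefore add the first element of $V'\setminus A_n'$ in the same way.

In the end $\sigma$ is a bijection from $V$ onto $V'$, and $(ux)_{\sigma v}=\la_vx_v$ defines a linear bijection between the two products. By (i) and \eqref{close} we have $e^{-\eps}\|x\|\le\|ux\|\le e^\eps\|x\|$. By (ii), for each $v\notin A$,
\[
x_v=\vp_v(x)y_v\iff (ux)_{\sigma v}=\vp'_{\sigma v}(ux)\,y'_{\sigma v}.
\]
Hence $u(X_B)=X'_{\sigma B}$ for every finite $B\supseteq A$, and so $u$ maps $X(\Sy)$ onto $X(\Sy')$.

If both systems are saturated, then at each step we can take $\la_v=1$ and $t'_w=t_v$. The resulting map $u$ is an isometry.
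\end{proof}

Taking $A=\varnothing$, we see that all saturated systems have the same limit up to isometry. We denote this space by $\XX$.

\begin{prop}\label{AT}
The space $\XX$ is almost transitive.
\end{prop}

\begin{proof}
Fix a saturated system, unit vectors $z,z'$ in its limit, and $0<\delta<1$. Choose a finite set $A$ and vectors $x,x'\in X_A$ of norm less than $1$, with rational coordinates on $A$, such that $\|x-z\|<\delta$ and $\|x'-z'\|<\delta$. Since $\|x\|,\|x'\|>1-\delta$, there are rational $f,f'\in\Phi$ of norm less than $1$ with $|f(x)-1|<\delta$ and $|f'(x')-1|<\delta$.

By saturation we can choose distinct points $a(v),b(v)\notin A$, for $v\in A$, such that $a(v)$ has the data $(t_v,f,x'_v)$ and $b(v)$ has the data $(t_v,f',x_v)$. Then
\[
x_{a(v)}=f(x)\,x'_v\quad\text{and}\quad x'_{b(v)}=f'(x')\,x_v.
\]
Let $B=A\cup a(A)$ and $B'=A\cup b(A)$. Define a label-preserving bijection $\sigma:B\to B'$ by $\sigma(v)=b(v)$ and $\sigma(a(v))=v$ for $v\in A$. Let $u$ be the isometry given by Proposition \ref{extension}. Both $ux$ and $x'$ belong to $X_{B'}$, and for $v\in A$ we have
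\[
(ux-x')_{b(v)}=(1-f'(x'))\,x_v,\qquad (ux-x')_v=(f(x)-1)\,x'_v.
\]
By \eqref{stage}, $\|ux-x'\|<\delta$. Thus $\|uz-z'\|<3\delta$.
\end{proof}

\begin{thm}\label{ultra}
Let $X$ be the limit of a generic system. Then $X$ is almost isometric to $\XX$ and is asymptotically transitive. For every countably incomplete ultrafilter $\U$, the ultrapower $X_\U$ is transitive and is isometric to $\XX_\U$.
\end{thm}

\begin{proof}
The first assertion is Proposition \ref{extension} with $A=\varnothing$. Let $z,z'\in X$ be unit vectors and let $u:X\to\XX$ be a $\delta$-isomorphism. By Proposition \ref{AT} there is $g\in\Iso(\XX)$ which maps $uz/\|uz\|$ within $\delta$ of $uz'/\|uz'\|$. Then $T=u^{-1}gu$ is a $2\delta$-isomorphism of $X$, and $\|Tz-z'\|\to0$ as $\delta\to0$. Choose $\xi\in X^*$ with $\xi(Tz)=1$ and $\|\xi\|=1/\|Tz\|\le e^{2\delta}$, and let $Rx=x+\xi(x)(z'-Tz)$. Then $RTz=z'$, and $RT$ is an $\eps$-isomorphism once $\delta$ is small enough.

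Now let $\U$ be a countably incomplete ultrafilter on a set $I$, so that there are $\eps_i>0$ with $\lim_\U\eps_i=0$. Any family of $\eps_i$-isomorphisms, with the $\eps_i$ bounded, induces an isometry between the ultrapowers. This gives an isometry from $X_\U$ onto $\XX_\U$. Moreover, two unit vectors of $X_\U$ are represented by families $(z_i)$ and $(z_i')$ of unit vectors. Choosing $\eps_i$-isomorphisms of $X$ which map $z_i$ to $z_i'$, we obtain an isometry of $X_\U$ which maps one to the other.
\end{proof}

\section{The isometry groups}

Our next task is to recover the seminorms of a limit from its norm. The layers will appear as $\ell_1$-summands of the dual. The point to be checked is that no new summands of the same kind are created in the completion, and here it is essential that each layer is attached by an operator of rank at most one.

\begin{prop}\label{dual}
Let $X$ be the limit of a system. There is a closed subspace $W\subseteq X^*$ satisfying Hlawka's inequality such that
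\[
X^*=W\oplus_1\Big(\bigoplus_{v\in V}Y_v^*\Big)_{\ell_1}.
\]
\end{prop}

\begin{proof}
Fix an enumeration of $V$, let $A_n$ be the set of its first $n$ elements, and fix a non-principal ultrafilter $\mathcal V$ on $\omega$. By \eqref{stage}, for $\xi\in X^*$ there are unique $\xi^n_v\in Y_v^*$, $v\in A_n$, such that $\xi(x)=\sum_{v\in A_n}\xi^n_v(x_v)$ for $x\in X_{A_n}$. They depend linearly on $\xi$, and
\begin{equation}\label{dualnorm}
\sum_{v\in A_n}\|\xi_v^n\|=\|\xi\restriction X_{A_n}\|\nearrow\|\xi\|.
\end{equation}
Define $P_v\xi=\lim_{n\to\mathcal V}\xi_v^n\in Y_v^*$. Then $P_v$ is a contraction which is the identity on $Y_v^*$ and vanishes on $Y_w^*$ for $w\neq v$. Let $W=\bigcap_v\ker P_v$.

For a finite set $A\subseteq V$, we apply \eqref{dualnorm} to $\xi-\sum_{v\in A}P_v\xi$ and then to $\xi$. This gives
\[
\Big\|\xi-\sum_{v\in A}P_v\xi\Big\|=\lim_{n\to\mathcal V}\Big(\sum_{v\in A}\|\xi_v^n-P_v\xi\|+\sum_{v\in A_n\setminus A}\|\xi^n_v\|\Big)=\|\xi\|-\sum_{v\in A}\|P_v\xi\|.
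\]
Hence $\sum_vP_v\xi$ converges absolutely, the remainder $\xi-\sum_vP_v\xi$ belongs to $W$, and its norm is $\|\xi\|-\sum_v\|P_v\xi\|$. This is the required decomposition.

It remains to verify Hlawka's inequality in $W$. Consider the seminorms
\[
N_n(\xi)=\sum_{v\in A_n}|\xi^n_v(y_v)|\le\|\xi\|.
\]
Each of them satisfies Hlawka's inequality, being a sum of absolute values of linear functionals of $\xi$. So it is enough to show that $\|\xi\|\le\lim_{n\to\mathcal V}N_n(\xi)$ for $\xi\in W$. Let $x\in X_{A_m}$ with $\|x\|\le1$, and let $n\ge m$. For $v\notin A_m$ we have $x_v=\vp_v(x)y_v$ and $|\vp_v(x)|\le1$. Therefore
\[
|\xi(x)|\le\sum_{v\in A_m}\|\xi_v^n\|+N_n(\xi).
\]
The first term tends to $0$ along $\mathcal V$, since $\xi\in W$. Taking the supremum over $x$ and $m$ completes the proof.
\end{proof}

\begin{cor}\label{permute}
Let $X$ be the limit of a system and let $g\in\Iso(X)$. There is a permutation $\pi$ of $V$ such that $t_{\pi v}=t_v$ and $\|gx\|_{\pi v}=\|x\|_v$ for all $v\in V$ and $x\in X$.
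\end{cor}

\begin{proof}
Fix $w\in V$. The space $Y_w^*$ is a strictly convex $\ell_1$-summand of $X^*$, so its unit sphere is a connected set of extreme points of the unit ball of $X^*$. The same is then true of the image of this sphere under $g^*$. Every extreme point lies in one of the summands in Proposition \ref{dual}, and unit vectors from different summands are at distance $2$. By connectedness, $g^*(Y_w^*)$ is contained in a single summand. This summand is not $W$, by Lemma \ref{layers}. So $g^*(Y_w^*)=Y_v^*$ for some $v$, since the dimensions agree, and $t_v=t_w$ by Lemma \ref{layers} again.

Applying the same argument to $g^{-1}$, we see that $w\mapsto v$ is a permutation. Let $\pi$ be its inverse. Since $\|x\|_v$ is the supremum of $|\xi(x)|$ over the unit ball of $Y_v^*$, we get $\|gx\|_{\pi v}=\|x\|_v$.
\end{proof}

Following \cite{KL}, we call an isometry a \emph{multi-isometry} if it preserves each of the seminorms. In the next two proofs we use the vector $e=(\frac12,0,0)$, which has norm $\frac12$ in every $Y_t$.

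\begin{lem}\label{scalar}
Every multi-isometry of the limit of a generic system is a unimodular multiple of the identity.
\end{lem}

\begin{proof}
Let $g$ be a multi-isometry and let $f\in\Phi$ be rational with $\|f\|<1$. There are distinct $v_k\in V$, $k<\omega$, with $\vp_{v_k}=f$ and $y_{v_k}=e$. By Lemma \ref{tail}, $|f(x)|=2\lim_k\|x\|_{v_k}$ for every $x$. Hence $|f(gx)|=|f(x)|$ for every $x$. By homogeneity and continuity this holds for all $f\in\Phi$.

So $g^*f$ and $f$ have the same kernel, which means that every non-zero element of the vector space $\Phi$ is an eigenvector of $g^*$. It follows that $g^*$ acts on $\Phi$ as a scalar $c$. Since $\Phi$ separates points, $g=c\cdot\id$, and clearly $|c|=1$.
\end{proof}

If all labels are distinct, then Corollary \ref{permute} and Lemma \ref{scalar} already show that the limit of a generic system is rigid. For a general group we must also identify the permutation $\pi$.

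\begin{thm}\label{main}
Let $G$ be a closed subgroup of $S_\infty$. There is a separable Banach space $X$ over $\F$ with the following properties:
\begin{enumerate}[(1)]
\item $\Iso(X)$ is topologically isomorphic to $\T\times G$.
\item $X$ is asymptotically transitive and is almost isometric to the almost transitive space $\XX$.
\item For every countably incomplete ultrafilter $\U$, the ultrapower $X_\U$ is transitive and is isometric to $\XX_\U$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $X$ be the limit of a generic $G$-system, which exists by Proposition \ref{exist}. Properties (2) and (3) follow from Theorem \ref{ultra}.

Each $h\in G$ maps $X_A$ onto $X_{hA}$ and so acts on $X$ as an isometry, with $\|hx\|_{hv}=\|x\|_v$. The pointwise stabilizer of a finite set $A$ is open and acts trivially on $X_A$. Hence $(c,h)\mapsto ch$ is a continuous homomorphism from $\T\times G$ to $\Iso(X)$. If $ch=\id$, then $h$ preserves every seminorm, so it fixes every point of $\omega$; thus the homomorphism is injective. By the open mapping theorem for Polish groups, it is enough to show that it is surjective.

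Fix $g\in\Iso(X)$ and let $\pi$ be the permutation given by Corollary \ref{permute}. Since distinct orbits have distinct labels, $\pi$ preserves every orbit of $G$ in $V$. For $f\in\Phi$ and $x\in X$ put
\[
M_f(x)=\sup_{h\in G}|f(hx)|.
\]

\begin{claim}\label{invariant}
$M_f(gx)=M_f(x)$ for all $f\in\Phi$ and $x\in X$.
\end{claim}

\begin{proof}[Proof of Claim]
By homogeneity and continuity in $f$, we may assume that $f$ is rational and $\|f\|<1$. Applying genericity in pairwise disjoint intervals of labels, we find $v_k\in V$, $k<\omega$, with distinct labels and with $\vp_{v_k}=f$ and $y_{v_k}=e$. Their orbits $O_k$ are pairwise disjoint. For each $k$ we have $y_v=e$ on $O_k$ and $\{\vp_v:v\in O_k\}=\{f\circ h:h\in G\}$. A finite set meets only finitely many $O_k$, so Lemma \ref{tail} gives
\[
M_f(x)=2\lim_k\,\sup_{v\in O_k}\|x\|_v.
\]
The right side does not change when $x$ is replaced by $gx$, because $\pi(O_k)=O_k$.
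\end{proof}

\begin{claim}\label{local}
For every finite set $A\subseteq V$ there is $h\in G$ which agrees with $\pi$ on $A$.
\end{claim}

\begin{proof}[Proof of Claim]
Write $A=\{w_1,\dots,w_k\}$ and let $O$ be the union of the orbits of these points. The quantity $\|\vp_w\|\,|y_w|_{t_w}$ is constant on orbits, so it is bounded on $O$ by some $s_0<1$. Choose $s_0<s_1<\dots<s_k<1$ and let $\gamma=\min_i(s_i-s_{i-1})$. Take $x\in X_A$ with $\|x\|_{w_i}=s_i$ for $1\le i\le k$. Then $\|x\|<1$ by \eqref{stage}, and therefore
\begin{equation}\label{small}
\|x\|_w\le s_0\qquad(w\in O\setminus A).
\end{equation}
Since $\|gx\|_{\pi w_i}=s_i$, there is $f\in\Phi$ supported on $\pi(A)$ such that $\|f^{\pi w_i}\|=s_i$ and $f(gx)=\sum_{i=1}^ks_i^2$. By Claim \ref{invariant},
\begin{equation}\label{large}
M_f(x)\ge\sum_{i=1}^ks_i^2.
\end{equation}

Suppose that $h\in G$ does not agree with $\pi$ on $A$, and put $b_i=\|hx\|_{\pi w_i}=\|x\|_{h^{-1}\pi w_i}$. The points $h^{-1}\pi w_i$ are $k$ distinct elements of $O$, so $\sum_ib_i^2\le\sum_is_i^2$ by \eqref{small}. For some $j$ we have $h^{-1}\pi w_j\ne w_j$, and then $|s_j-b_j|\geq\gamma$. Consequently
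\[
|f(hx)|\le\sum_{i=1}^ks_ib_i=\frac12\sum_{i=1}^k\big(s_i^2+b_i^2-(s_i-b_i)^2\big)\le\sum_{i=1}^ks_i^2-\frac{\gamma^2}2.
\]
By \eqref{large}, this cannot hold for every $h\in G$.
\end{proof}

The set $\omega$ is a union of orbits, so $\pi$ permutes it. Since $G$ is closed, Claim \ref{local} shows that $\pi\restriction\omega$ is an element $h$ of $G$. We check that $\pi=h$ on all of $V$. Given $v\in V$, its stabilizer is open and so contains the pointwise stabilizer of some finite $F\subseteq\omega$. Choose $h'\in G$ which agrees with $\pi$ on $F\cup\{v\}$. Then $h^{-1}h'$ fixes $F$ pointwise, whence $hv=h'v=\pi v$.

It follows that $h^{-1}g$ is a multi-isometry. By Lemma \ref{scalar}, $g=ch$ for some $c\in\T$.
\end{proof}

Taking $G$ to be trivial, we obtain the answer to the question of \cite{CFR}.

\begin{cor}\label{rigid}
There is a separable Banach space $X$, real or complex, whose only isometries are the unimodular multiples of the identity and all of whose countably incomplete ultrapowers are transitive.
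\end{cor}

The norm of this space is not even \emph{maximal}: the equivalent norm obtained by transporting that of $\XX$ has a strictly larger isometry group. Recall also that two Banach spaces with isometric ultrapowers are elementarily equivalent in the sense of continuous logic. Comparing $X$ with $\XX$ therefore gives the following.

\begin{cor}
An asymptotically transitive space need not be almost transitive. Among separable Banach spaces, neither almost transitivity nor rigidity is preserved by almost isometry or by elementary equivalence.
\end{cor}

\section{Concluding remarks}

Our proof of rigidity depends on the $\ell_1$-summands of the dual, and all the spaces constructed here contain $\ell_\infty^n$ isometrically for every $n$. Almost transitivity is known to have much stronger geometric consequences in the presence of reflexivity (see \cite{CFR}), and we do not know whether the phenomenon of Corollary \ref{rigid} can occur there.

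\begin{prob}
Is there a superreflexive Banach space which has transitive ultrapowers and only trivial isometries?
\end{prob}

The restriction to subgroups of $S_\infty$ also reflects the method. By Corollary \ref{permute} and Lemma \ref{scalar}, an isometry of the limit of a generic system is determined, up to a scalar, by a permutation of a countable set of layers. To realize a group with non-trivial connected subgroups, one would presumably have to attach the layers in continuous families.

\begin{prob}
Let $G$ be an arbitrary Polish group. Is there a separable asymptotically transitive space whose isometry group is isomorphic to $\T\times G$?
\end{prob}

Finally, the exchange of layers in Proposition \ref{AT} uses the Hahn--Banach theorem in an essential way, and for this reason it applies only to one vector at a time. This suggests a multidimensional version of the question, in the spirit of \cite{CFR,FLMT}.

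\begin{prob}
Is there a separable rigid Banach space $X$ of infinite dimension such that every isometry between two-dimensional subspaces of $X_\U$ extends to an isometry of $X_\U$?
\end{prob}

\end{document}
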